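# Beyond leading-order contamination: What black hole ringdowns can measure about massless scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massless scalar coupled to gravity shifts the quasinormal mode frequencies of a black hole and contaminates the ringdown with frequencies of its own. For shift-symmetric Horndeski gravity, the couplings responsible were recently studied to second order in the scalar charge per unit mass, $q$. We give a classification to all orders in $q$. The quartic coupling that was reported to correct the contamination at order $q^2$ does not do so at null infinity, and it can be absorbed exactly into the other couplings. For any subextremal spin, the Gauss-Bonnet term alone describes the ringdown through order $q^3$ if the scalar amplitude is suppressed by $q$, and through order $q^2$ if it is not. Both statements are optimal, because the cubic Galileon contributes at the next order. For nonrotating black holes and large multipole number $\ell$, we obtain in closed form the leading shift of the contaminating frequencies caused by each remaining coupling, and show that no further degeneracy exists. We also compute the ratio of the contaminating strain to the scalar wave amplitude, whose modulus approaches $q\ell^2/6$.

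## I. Introduction

Gravitational wave observations have made the ringdown of a merger remnant a test of General Relativity (GR). In GR the remnant is a Kerr black hole, and its mass and spin fix all of its quasinormal mode (QNM) frequencies. Black hole spectroscopy looks for departures from this prediction [1].

A new field changes the signal in two ways. It shifts the gravitational frequencies, and it imprints its own frequencies on the metric, an effect known as contamination [2–4]. At null infinity, as a function of retarded time $u$,

$$
r\,(h_+-\mathrm{i}h_\times)\sim\sum_{\mathbf n}\Big[A_{\mathbf n}\,\mathrm{e}^{-\mathrm{i}\omega_{\mathbf n}u}+B_{\mathbf n}\,\mathcal R_{\mathbf n}\,\mathrm{e}^{-\mathrm{i}\hat\omega_{\mathbf n}u}\Big]. \tag{1}
$$

Here $\omega_{\mathbf n}$ and $\hat\omega_{\mathbf n}$ are the gravitational-led and scalar-led frequencies, and angular dependence is suppressed. The strain amplitude $A_{\mathbf n}$ and the scalar wave amplitude $B_{\mathbf n}$ depend on the initial data. The *contamination coefficient* $\mathcal R_{\mathbf n}$ is the strain that accompanies a scalar-led mode of unit scalar amplitude. Like the frequencies, it depends only on the black hole and the theory.

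For a massless scalar, the natural setting is shift-symmetric Horndeski gravity [5,6], where hair is generated by a coupling $\alpha\phi\mathcal G$ to the Gauss-Bonnet invariant [7,8]. D'Addario *et al.* [2] set up an expansion of the ringdown in the charge per unit mass $q\propto\alpha/M^2$. Yulo Asuncion, D'Addario and Sotiriou [9] carried it to order $q^2$. They found that only $\alpha$ contributes at that order if $B_{\mathbf n}=\mathcal O(q)$. For $B_{\mathbf n}=\mathcal O(1)$ they found contamination at order $q$, with a correction at order $q^2$ from a quartic coupling $\tau_4$. The size of the contamination was left undetermined.

Other work has addressed particular interactions. Antoniou [10] computed the QNMs of static hairy black holes numerically, with three additional Horndeski couplings. Hirano, Kimura and Yamaguchi [11] computed static QNMs to second order in a basis of scalar-curvature operators with up to six derivatives, omitting scalar self-interactions. Macedo *et al.* [12] studied the perturbative scaling of mode amplitudes in coupled systems and extracted them from numerical evolutions. Bryant *et al.* [13] obtained eikonal frequencies in scalar-Gauss-Bonnet gravity.

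In this paper we treat every coupling of the theory, to all orders in $q$. We first show that $\tau_4$ is not an independent parameter of the ringdown. The tools for this step are known. Four-derivative terms of this kind can be removed at leading order by field redefinitions [14], and constant disformal transformations preserve the Horndeski class [15,16]. We then derive a rule for the earliest order at which each remaining coupling can affect $\omega$, $\mathcal R$ and $\hat\omega$. It extends the validity of the pure Gauss-Bonnet model by one order beyond Ref. [9], for either choice of scalar amplitude. Finally, we show by explicit calculation that this extension is optimal and that $\tau_4$ is the only redundant coupling.

Section II introduces the action and the expansion. Section III analyses the perturbation equations. In Sec. IV we build the ringdown ansatz and calculate the contamination and the shifts, and in Sec. V we discuss the results. We use $G=c=1$ and signature $(-,+,+,+)$.

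## II. Theoretical setup

### A. Action and field equations

Write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\tfrac12\phi_\mu\phi^\mu$. We consider the vacuum action of Refs. [2,9],

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[K-G_3e_1+G_4R+G_{4X}e_2+G_5G^{\mu\nu}\phi_{\mu\nu}-\tfrac16G_{5X}e_3+\alpha\phi\mathcal G\Big], \tag{2}
$$

where $\mathcal G=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ and

$$
e_1=\Box\phi,\qquad e_2=e_1^2-\phi_{\mu\nu}\phi^{\mu\nu},\qquad e_3=e_1^3-3e_1\phi_{\mu\nu}\phi^{\mu\nu}+2\phi_\mu^{\ \nu}\phi_\nu^{\ \rho}\phi_\rho^{\ \mu}.
$$

We take $\alpha\neq0$. The four functions are analytic at $X=0$:

$$
K=X+\sum_{k\ge2}a_kX^k,\quad G_3=\sum_{k\ge1}b_kX^k,\quad G_4=1+\sum_{k\ge1}c_kX^k,\quad G_5=\sum_{k\ge1}d_kX^k. \tag{3}
$$

In the notation of Ref. [9], $b_1=\tau_3$, $c_1=\tau_4$ and $d_1=\tau_5$. The field equations are of second order. The Gauss-Bonnet term contributes to them exactly as a term $-4\alpha\ln|X|$ in $G_5$ would [6].

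### B. Perturbative formalism

We hold the ADM mass and angular momentum fixed, take the spin to be subextremal, and set $M=1$. Our expansion parameter is $q=2\alpha/M^2$. On Schwarzschild, with $f=1-2/r$, the regular solution of $\bar\Box\phi=-\alpha\bar{\mathcal G}$ is [7]

$$
\phi_{\rm h}=q\Big(\frac1r+\frac1{r^2}+\frac4{3r^3}\Big). \tag{4}
$$

Thus $q$ is the leading charge per unit mass at zero spin. Overbars denote quantities on the GR background.

As in Refs. [2,9], we assume a single new scale. A coupling of dimension (length)$^{2n}$ is then $q^n$ times a number that we hold fixed. If it multiplies an operator with $p$ scalar fields, we define its *weight* as $w=n+p$:

| coupling | $n$ | $p$ | $w$ |
|---|---|---|---|
| $a_k$ | $k-1$ | $2k$ | $3k-1$ |
| $b_k$ | $k$ | $2k+1$ | $3k+1$ |
| $c_k$ | $k$ | $2k$ | $3k$ |
| $d_k$ | $k+1$ | $2k+1$ | $3k+2$ |

After the substitution $\phi=q\chi$, the Lagrangian becomes

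$$
\mathcal L=R+\tfrac12q^2\big(\chi\mathcal G-\chi_\mu\chi^\mu\big)+\sum_I\zeta_I\,q^{w_I}\,O_I[g,\chi], \tag{5}
$$

where $I$ runs over the couplings in the table and the $\zeta_I$ are independent of $q$.

We work at linear order in the dynamical perturbations $(h_{\mu\nu},\varphi)$ of $(g_{\mu\nu},\phi)$. Backgrounds and modes are formal power series in $q$. The modes are regular on the future horizon and outgoing at null infinity.

We use the usual nondegeneracy condition of QNM perturbation theory. Within its symmetry sector, the GR frequency about which we expand must be a simple QNM frequency of its own field and must not be a QNM frequency of the other field. Sectors are labelled by azimuthal number and parity, and also by $\ell$ at zero spin. Isospectrality is no obstacle, since the two isospectral Kerr modes have opposite parity [17].

## III. Perturbation equations

### A. Removing the quartic coupling

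Consider the metric

$$
g^\star_{\mu\nu}=g_{\mu\nu}-\tau_4\phi_\mu\phi_\nu. \tag{6}
$$

The map is invertible where $1+2\tau_4X>0$, which holds outside and on the horizon for small $q$. With $s=(1-2\tau_4X^\star)^{1/2}$, the two kinetic terms are related by $X=X^\star/s^2$.

To transform the action, first take $X>0$ and use $\phi$ as the time coordinate, so that the lapse is $N=(2X)^{-1/2}$. Up to total derivatives, the Horndeski Lagrangian is then [16]

$$
K+\mathsf A_3\mathcal K_1+(2XG_{4X}-G_4)\,\mathcal K_2+G_4\,{}^{(3)}\!R+\mathsf A_5\mathcal K_3+\mathsf B_5\,{}^{(3)}G^{ij}\mathcal K_{ij}.
$$

Here $\mathcal K_j$ is built from the extrinsic curvature $\mathcal K_{ij}$ as $e_j$ is built from $\phi_{\mu\nu}$. Up to fixed numerical factors,

$$
\mathsf A_{3X}\propto X^{1/2}G_{3X},\qquad \mathsf A_5\propto X^{3/2}G_{5X},\qquad \mathsf B_{5X}\propto X^{1/2}G_{5X}.
$$

The map (6) changes only the lapse, $N=sN^\star$, so that $\mathcal K_{ij}=\mathcal K^\star_{ij}/s$. Including the volume element, the six coefficients are multiplied by $s,\,1,\,s^{-1},\,s,\,s^{-2},\,1$. The result is again of Horndeski form. We apply this to $G_5-4\alpha\ln|X|$ and separate the logarithm afterwards, which gives $\alpha^\star=\alpha$ and

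$$
\begin{aligned}
K^\star&=sK, & G^\star_{3X^\star}&=s^{-5}G_{3X},\\
G_4^\star&=sG_4, & G^\star_{5X^\star}&=s^{-5}G_{5X}-4\alpha\,\frac{s^{-3}-1}{X^\star}.
\end{aligned} \tag{7}
$$

All four starred functions are analytic at the origin. The equivalence of the two sets of field equations is therefore an analytic identity in the fields and their derivatives, and it extends from $X>0$ to $X\le0$. Expanding Eq. (7) gives

$$
\tau_4^\star=0,\qquad\tau_3^\star=\tau_3,\qquad a_2^\star=a_2+\tau_4,\qquad\tau_5^\star=\tau_5-12\alpha\tau_4. \tag{8}
$$

We call the starred couplings *reduced*. They are dimensionally homogeneous polynomials in the original ones, so they scale with $q$ in the same way.

The map does not change the observables in Eq. (1). The stationary scalar is constant along the Killing fields, so their norms and the Killing horizon are unchanged. On the background $\phi_\mu\phi_\nu=\mathcal O(r^{-4})$, so the mass and spin are unchanged. The perturbations are related by

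$$
h_{\mu\nu}=h^\star_{\mu\nu}+2\tau_4\,\phi_{(\mu}\nabla_{\nu)}\varphi. \tag{9}
$$

The last term is regular on the future horizon. At null infinity it is $\mathcal O(r^{-3})$ in Cartesian components, so it does not contribute to the strain.

**Result 1.** *The theory (2) and its reduced theory have the same $\omega_{\mathbf n}$, $\hat\omega_{\mathbf n}$ and $\mathcal R_{\mathbf n}$. This holds without expanding in $q$ whenever the map (6) is regular outside and on the horizon.*

This can be checked directly against Ref. [9]. For any scalar $\chi$, the metric perturbation $\chi_\mu\chi_\nu$ has $\delta\Gamma^\lambda_{\mu\nu}=\chi^\lambda\chi_{\mu\nu}$. On Kerr it follows that

$$
\delta G_{\mu\nu}[\chi_\alpha\chi_\beta]=\bar\Box\chi\,\chi_{\mu\nu}-\chi_{\mu\lambda}\chi^\lambda_{\ \nu}-\bar R_{\mu\alpha\nu\beta}\chi^\alpha\chi^\beta-\tfrac12\bar g_{\mu\nu}\big[(\bar\Box\chi)^2-\chi_{\alpha\beta}\chi^{\alpha\beta}\big]. \tag{10}
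$$

Take $\chi$ to be the sum of the leading hair and a free scalar wave. The cross terms in Eq. (10) are exactly the bracket that multiplies $\tau_4$ in the equation for $h^{(1,2)}_{\mu\nu}$ of Ref. [9]. That source is present, but the field it generates is the nonradiative term in Eq. (9).

From now on we work with reduced couplings and drop the stars. Every weight in Eq. (5) is then at least 4.

### B. The order at which a coupling enters

Consider two theories with the same $\alpha$. Let $w$ be the lowest weight at which their reduced couplings differ, and let $\Delta$ denote the difference of a quantity between them.

We begin with the background. Suppose that $\Delta g$, modulo gauge, starts at order $q^i$ and that $\Delta\chi$ starts at order $q^j$. A regular stationary axisymmetric vacuum perturbation of Kerr at fixed mass and spin is pure gauge [18]. A regular, decaying, stationary axisymmetric solution of $\bar\Box\chi=0$ vanishes. Each leading difference must therefore have a source, and Eq. (5) gives

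$$
i\ge\min(w,\,j+2),\qquad j\ge\min(w-2,\,i).
$$

If $j<w-2$, these inequalities imply $j\ge i\ge j+2$, a contradiction. Hence

$$
\Delta g=\mathcal O(q^w),\qquad\Delta\chi=\mathcal O(q^{w-2}). \tag{11}
$$

The dynamical perturbations satisfy

$$
\mathcal E(\omega)h+\mathcal C(\omega)\varphi=0,\qquad\mathcal C^\dagger(\omega)h+\mathcal B(\omega)\varphi=0. \tag{12}
$$

At $q=0$, $\mathcal E$ is the linearized Einstein operator up to sign, and $\mathcal B=\bar\Box$. The mixing operator $\mathcal C$ is $\mathcal O(q)$. Since $\varphi=q\,\delta\chi$, a term of weight $w_I$ contributes to $\mathcal E$, $\mathcal C$ and $\mathcal B$ at orders $q^{w_I}$, $q^{w_I-1}$ and $q^{w_I-2}$ respectively. Together with Eq. (11), this gives

$$
\Delta\mathcal E=\mathcal O(q^w),\qquad\Delta\mathcal C=\mathcal O(q^{w-1}),\qquad\Delta\mathcal B=\mathcal O(q^{w-2}). \tag{13}
$$

The $q^2$ term of Eq. (5) is at most quadratic in $\chi$, so the change of background affects $\mathcal B$ only at order $q^w$. The leading part of $\Delta\mathcal B$ is thus the second scalar variation of the weight-$w$ operators, evaluated on Kerr and the leading hair.

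We now subtract Eq. (12) for the two theories, using the same normalization for corresponding modes. By nondegeneracy, a leading difference without a source is pure gauge and carries no frequency shift.

For a gravitational-led mode, $h=\mathcal O(1)$ and $\varphi=\mathcal O(q)$. Let $(\Delta h,\Delta\omega)$ start at order $q^i$ and $\Delta\varphi$ at order $q^j$. The two equations give

$$
i\ge\min(w,\,j+1),\qquad j\ge\min(w-1,\,i+1),
$$

so $i\ge w$ and $j\ge w-1$.

For a scalar-led mode, $\varphi=\mathcal O(1)$ and $h=\mathcal O(q)$. Let $\Delta h$ start at order $q^i$ and $(\Delta\varphi,\Delta\hat\omega)$ at order $q^j$. Now

$$
i\ge\min(w-1,\,j+1),\qquad j\ge\min(w-2,\,i+1),
$$

so $i\ge w-1$ and $j\ge w-2$. Moreover, $\Delta(\mathcal C^\dagger h)=\mathcal O(q^w)$, so the metric perturbation drops out of the scalar difference equation at order $q^{w-2}$.

**Result 2.** *For any subextremal spin and any nondegenerate mode, changing reduced couplings of weight $w$ or higher gives*

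$$
\Delta\omega_{\mathbf n}=\mathcal O(q^w),\qquad\Delta\mathcal R_{\mathbf n}=\mathcal O(q^{w-1}),\qquad\Delta\hat\omega_{\mathbf n}=\mathcal O(q^{w-2}). \tag{14}
$$

*At these orders the changes are linear in the weight-$w$ couplings. The change in $\hat\omega_{\mathbf n}$ can be computed with the metric held fixed.*

## IV. Building the ringdown ansatz

When all $\zeta_I$ vanish, Eq. (5) depends only on $q^2$. In the pure Gauss-Bonnet theory the frequencies are therefore even in $q$, and $\mathcal R_{\mathbf n}$ is odd. The only reduced coupling of weight 4 is $\tau_3\equiv q\zeta_3$. By Result 2, the ringdown of the general theory is Eq. (1) with

$$
\begin{aligned}
\omega_{\mathbf n}&=\omega^{(0)}_{\mathbf n}+q^2\omega^{(2)}_{\mathbf n}+q^4\big(\omega^{(4)}_{\mathbf n}+\zeta_3\,\varpi_{\mathbf n}\big)+\mathcal O(q^5),\\
\hat\omega_{\mathbf n}&=\hat\omega^{(0)}_{\mathbf n}+q^2\big(\hat\omega^{(2)}_{\mathbf n}+\zeta_3\,\hat\varpi_{\mathbf n}\big)+\mathcal O(q^3),\\
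\mathcal R_{\mathbf n}&=q\,\mathcal R^{(1)}_{\mathbf n}+\mathcal O(q^3).
\end{aligned} \tag{15}
$$

All the coefficients carrying a mode label depend only on the mode and the spin. The original coupling $\tau_4$ appears only in the remainders, first through the weight-5 combinations $a_2+\tau_4$ and $\tau_5-12\alpha\tau_4$.

With $A_{\mathbf n}$ and $B_{\mathbf n}$ as free parameters, **the Gauss-Bonnet model is therefore complete through order $q^3$ if $B_{\mathbf n}=\mathcal O(q)$, and through order $q^2$ if $B_{\mathbf n}=\mathcal O(1)$.** Since $\mathcal R_{\mathbf n}$ has no $q^2$ term, the order-$q^2$ contamination of Ref. [9] is just the order-$q$ part of $B_{\mathbf n}$ multiplied by $q\mathcal R^{(1)}_{\mathbf n}$.

Power counting cannot show that a term is actually present, as the case of $\tau_4$ illustrates. We now calculate the relevant coefficients. The black hole is nonrotating unless stated otherwise, and the large-$\ell$ limit is taken separately at each order in $q$. The fundamental modes at large $\ell$ satisfy our nondegeneracy condition: they are simple, and $\hat\omega^2-\omega^2\to8/81$ in GR.

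### A. Size of the contamination

Let $x$ be the tortoise coordinate, take $\ell\ge2$, and define

$$
\lambda=\tfrac12(\ell-1)(\ell+2),\qquad\sigma=\sqrt{\lambda(\lambda+1)},\qquad\beta=\frac{3f}{r(\lambda r+3)}.
$$

We write the scalar mode as $\varphi=r^{-1}\psi\,Y_{\ell m}\mathrm{e}^{-\mathrm{i}\hat\omega t}$, with $\psi\to\mathrm{e}^{\mathrm{i}\hat\omega x}$ at infinity. It couples only to polar metric perturbations. These are described by the Zerilli-Moncrief function $\Psi$, with $r(h_+-\mathrm{i}h_\times)=\sigma\Psi\,{}_{-2}Y_{\ell m}$ at infinity [19]. Thus $\mathcal R$ is the outgoing amplitude of $\sigma\Psi$.

At order $q$, the mixing term in the quadratic Lagrangian is $\varphi\,\mathcal S[h]$, where

$$
\mathcal S[h]=\alpha\,\delta\mathcal G[h]+\delta\Box[h]\,\phi_{\rm h}.
$$

We will only need $\mathcal S$ on vacuum perturbations. In Regge-Wheeler gauge these consist of a traceless tensor $h_{ab}$ on the $(t,r)$ plane and a fractional perturbation $\mathsf K$ of the sphere metric. They satisfy $D^bh_{ab}=D_a\mathsf K$, where $D_a$ is the derivative on that plane, and [19]

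$$
\mathsf K=\partial_x\Psi+\Big(\frac{\lambda+1}r-\beta\Big)\Psi,\qquad h^{rr}=r\,\partial_x\mathsf K+\Big(\lambda+\frac3r\Big)(\beta\Psi-\partial_x\Psi). \tag{16}
$$

The trace and divergence conditions reduce $\delta\Box\,\phi_{\rm h}$ to $-h^{rr}r^{-2}(r^2\phi_{\rm h}')'$, where a prime denotes $d/dr$.

For the curvature term, let $\Pi$ be the sectional curvature tangent to the spheres. On the background $\Pi=2/r^3$, and for vacuum perturbations $\delta\mathcal G=24\,\Pi\,\delta\Pi$. The Gauss equation gives $r^2\delta\Pi=\lambda\mathsf K+h^{rr}-r\partial_x\mathsf K$. Using Eqs. (4) and (16), we find

$$
\mathcal S[\Psi]=\frac{24q}{r^6}\big[\sigma^2\Psi+3(\beta\Psi-\partial_x\Psi)\big]-\frac{2q(r+4)}{r^5}\,h^{rr}. \tag{17}
$$

Let $\Psi^{\rm in}$ be the vacuum solution of frequency $\hat\omega$ that is ingoing at the horizon and whose incoming part at infinity is $\mathrm{e}^{-\mathrm{i}\hat\omega x}$. This normalization is possible because $\hat\omega$ is not a gravitational QNM frequency.

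We pair the metric equation with the time reverse of this solution. The linearized Einstein operator is self-adjoint, so it leaves only a boundary term. In a gauge with $h=\mathcal O(1/r)$, that term is the Wronskian of the two amplitudes $\sigma\Psi$. These are normalized in the action exactly as $\psi$ is, since their energy fluxes are $|\sigma\partial_t\Psi|^2/16\pi$ and $|\partial_t\psi|^2/16\pi$. In such a gauge,

$$
2\mathrm{i}\hat\omega\,\sigma\,\mathcal R=-\int_2^\infty r\,\psi\,\mathcal S\,dr.
$$

As usual for QNMs [20], the integral is defined by analytic continuation at $r=2$, and infinity is approached in a complex direction along which $\mathrm{e}^{\mathrm{i}\hat\omega r}$ decays.

Regge-Wheeler gauge does not have $h=\mathcal O(1/r)$. The transformation to a gauge that does has $\xi^r\simeq r\mathsf K/2$ at large $r$, and it adds $\bar\Box(\xi^r\phi_{\rm h}')$ to $\mathcal S$. This changes the integral by the value of $\psi\partial_x\eta-\eta\partial_x\psi$ at infinity, where $\eta=r\xi^r\phi'_{\rm h}$. The incoming part of $\eta$ is $\tfrac12\mathrm{i}q\hat\omega\,\mathrm{e}^{-\mathrm{i}\hat\omega x}$, so the change is $q\hat\omega^2$. For every nondegenerate mode with $\ell\geq2$ we obtain

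$$
\mathcal R=\frac{\mathrm{i}}{2\hat\omega\sigma}\Big[q\hat\omega^2+\int_2^\infty r\,\psi\,\mathcal S[\Psi^{\rm in}]\,dr\Big]+\mathcal O(q^3), \tag{18}
$$

with $\mathcal S$ given by Eq. (17).

We now evaluate Eq. (18) for the fundamental mode at large $L=\ell+\tfrac12$. After an integration by parts, the integral takes the form $\sigma\int C\psi\Psi^{\rm in}dx$. Equation (16) and the Zerilli equation give $h^{rr}=\mathcal O(L^2)\Psi+\mathcal O(1)\partial_x\Psi$. Hence

$$
C=\frac{24q\sigma f}{r^5}+\mathcal O(qL^0),
$$

where the remainder decays as $r^{-2}$. The scalar and Zerilli potentials differ by $V_0-V_Z=8f/r^3+\mathcal O(L^{-2})$.

Let $\Theta(r)$ be regular at the horizon, tend to a constant at infinity, and satisfy

$$
\partial_x^2\Theta+2\,\frac{\partial_x\psi}{\psi}\,\partial_x\Theta+(V_0-V_Z)\,\Theta=-C. \tag{19}
$$

Then $(\partial_x^2+\hat\omega^2-V_Z)(\Theta\psi)=-C\psi$. Green's identity turns Eq. (18) into

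$$
\mathcal R=\Theta(\infty)+\frac{\mathrm{i}q\hat\omega}{2\sigma}.
$$

We solve Eq. (19) in powers of $1/L$, following the method of Dolan and Ottewill [21]. With $\hat\omega=(L-\mathrm{i}/2)/\sqrt{27}+\mathcal O(1/L)$, the scalar wave equation gives $\partial_x\psi/\psi=\mathrm{i}LP+Q+\mathcal O(1/L)$, where

$$
P=\frac{(r-3)\sqrt{r+6}}{\sqrt{27}\,r^{3/2}},\qquad Q=\frac{1/27-\partial_xP}{2P},\qquad Q(3)=\frac1{27}.
$$

Write $\Theta=\Theta_0[1+y/L+\mathcal O(L^{-2})]$. The leading order of Eq. (19) requires $\Theta_0$ to be constant. The next order is

$$
2\mathrm{i}Py'=-\frac8{r^3}-\frac{24q\sigma}{\Theta_0r^5}.
$$

Since $P(3)=0$, regularity at $r=3$ fixes

$$
\Theta_0=-\frac{q\sigma}3,\qquad y'=\frac{12\sqrt3\,\mathrm{i}\,(r+3)}{r^{7/2}\sqrt{r+6}}.
$$

At the following order, regularity requires $\partial_x^2y+2Q\,\partial_xy+\tfrac8{81}y=0$ at $r=3$. The first two terms sum to $-4\mathrm{i}/243$, so $y(3)=\mathrm{i}/6$. Integrating $y'$ from $3$ to infinity adds $4\mathrm{i}(3+\sqrt3)/15$.

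**Result 3.** *For the fundamental scalar-led mode of a nonrotating black hole,*

$$
\mathcal R^{(1)}=-\frac16\sqrt{\frac{(\ell+2)!}{(\ell-2)!}}\;\Big[1+\frac{(29+8\sqrt3)\,\mathrm{i}}{30L}+\mathcal O(L^{-2})\Big]. \tag{20}
$$

In particular, the contamination is nonzero for all sufficiently large $\ell$. The $1/L$ correction affects only its phase. The growth as $\ell^2$ reflects the near degeneracy of the scalar and polar spectra, so the expansion in $q$ requires $q\ell^2/6\ll1$. Eikonal mixing of these spectra was studied in Ref. [13].

### B. Sources of the scalar-led shifts

By Result 2, we may hold the metric fixed and evaluate the scalar on the profile (4). In this subsection $K$ and $G_i$ stand for the weight-$w$ differences between two theories.

The operator $\Delta\mathcal B$ is of second order, is formally self-adjoint, and annihilates constants. The scalar equation therefore has the form

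$$
\bar\nabla_\mu\big[(\bar g^{\mu\nu}+z^{\mu\nu})\bar\nabla_\nu\varphi\big]=0,\qquad z^{\mu\nu}=\frac{\partial E}{\partial\phi_{\mu\nu}}, \tag{21}
$$

where $E$ is the contribution of the new terms to the scalar field equation. By symmetry, $z^\mu_{\ \nu}=\mathrm{diag}(z_t,z_r,z_\theta,z_\theta)$.

To first order in $z$, the radial equation takes Schrödinger form in the coordinate $d\tilde x=[1+\tfrac12(z_t-z_r)]\,dr/f$, with potential

$$
V=(1+z_\theta-z_t)\,\frac{fL^2}{r^2}+\mathcal O(L^0).
$$

The WKB formula [22] for the fundamental mode is $\hat\omega^2=V-\tfrac{\mathrm{i}}2(-2\partial^2_{\tilde x}V)^{1/2}+\mathcal O(L^0)$, evaluated at the peak. As $\ell\to\infty$, it gives

$$
\frac{\Delta\,\mathrm{Re}\,\hat\omega}{\mathrm{Re}\,\hat\omega}\to\frac{z_\theta-z_t}2\Big|_{r=3},\qquad\text{and, if }z_\theta\equiv z_t,\qquad\frac{\Delta\,\mathrm{Im}\,\hat\omega}{\mathrm{Im}\,\hat\omega}\to\frac{z_r-z_t}2\Big|_{r=3}. \tag{22}
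$$

At $r=3$, the profile (4) has

$$
X=X_0\equiv-\frac{361\,q^2}{39366},\qquad\phi_{\mu\nu}=\rho\,\bar g_{\mu\nu}+\gamma\,\hat r_\mu\hat r_\nu,\qquad\rho=-\frac{19q}{729},\qquad\gamma=\frac{52q}{729}, \tag{23}
$$

where $\hat r^\mu$ is the radial unit vector.

**The functions $G_4$ and $G_5$.** On a Ricci-flat metric their Lagrangians are $F(X)e_j$, with $F=G_{4X}$ for $j=2$ and $F=-G_{5X}/6$ for $j=3$. Define

$$
T_0^{\mu\nu}=\bar g^{\mu\nu},\qquad T_j^{\mu\nu}=e_j\bar g^{\mu\nu}-j\,T_{j-1}^{\mu\alpha}\phi_\alpha^{\ \nu},
$$

so that $\partial e_j/\partial\phi_{\mu\nu}=jT_{j-1}^{\mu\nu}$. Varying $\phi$ and commuting derivatives gives

$$
\begin{aligned}
E&=\bar\nabla_\mu\big(F_XT_j^{\mu\nu}\phi_\nu+jF\,\bar\nabla_\nu T_{j-1}^{\mu\nu}\big),\\
\bar\nabla_\mu T_j^{\mu\nu}&=-j\,T_{j-1}^{\alpha\beta}\bar R_{\alpha\lambda\beta}{}^{\nu}\phi^\lambda-j\,(\bar\nabla_\mu T_{j-1}^{\mu\alpha})\,\phi_\alpha^{\ \nu}.
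\end{aligned}
$$

Let $l^\mu$ be the null vector formed by adding the unit time vector to a unit angular vector. Then $z_\theta-z_t=z^{\mu\nu}l_\mu l_\nu$, which is the first-order change of $E$ under $\phi_{\mu\nu}\to\phi_{\mu\nu}+l_\mu l_\nu$.

By Eq. (23), terms without explicit curvature contribute to $z^{\mu\nu}$ only multiples of $\bar g^{\mu\nu}$ and $\hat r^\mu\hat r^\nu$ at $r=3$. These vanish on contraction with $l_\mu l_\nu$. With $U_{\alpha\beta}=\bar R_{\alpha\mu\beta\nu}\phi^\mu\phi^\nu$, the terms of $E$ that contain both curvature and $\phi_{\mu\nu}$ are

$$
\begin{aligned}
j=2:&\quad2F_XU^{\alpha\beta}\phi_{\alpha\beta},\\
j=3:&\quad-3F_XU_{\alpha\beta}T_2^{\alpha\beta}-12F_X\bar R^{\alpha\lambda\beta\mu}\phi_{\alpha\beta}\phi_\lambda\phi_{\mu\nu}\phi^\nu+6F\bar R^{\alpha\lambda\beta\mu}\phi_{\alpha\beta}\phi_{\lambda\mu}.
\end{aligned}
$$

At $r=3$ we have $\mathcal W\equiv\bar R_{\alpha\mu\beta\nu}l^\alpha\hat r^\mu l^\beta\hat r^\nu=-1/9$ and $U_{ll}\equiv U_{\alpha\beta}l^\alpha l^\beta=-2X\mathcal W$. The first line changes by $-4XF_X\mathcal W$. The second changes by

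$$
6F_X(2\rho+\gamma)U_{ll}-12F_X(\rho+\gamma)U_{ll}+12F\gamma\mathcal W=12\gamma\mathcal W\,(XF)_X.
$$

Equation (22) then gives

$$
\frac{\Delta\,\mathrm{Re}\,\hat\omega}{\mathrm{Re}\,\hat\omega}\to\Big[\frac29\,XG_{4XX}+\frac{52q}{6561}\,(XG_{5X})_X\Big]_{X_0}. \tag{24}
$$

As a check, this vanishes for $G_5\propto\ln|X|$. It must, because $\phi\mathcal G$ is linear in $\phi$.

**The functions $K$ and $G_3$.** Substitute $\phi\to\phi+G_3(X)$ in the fixed-metric Lagrangian $X+\alpha\phi\bar{\mathcal G}+K-G_3\bar\Box\phi$. To first order, this replaces $-G_3\bar\Box\phi$ by $\alpha\bar{\mathcal G}G_3$. The substitution preserves the QNM boundary conditions, since the hair is regular on the horizon and decays at infinity.

With $\mathcal P=K+\alpha\bar{\mathcal G}G_3$, we then have $z^{\mu\nu}=\mathcal P_X\bar g^{\mu\nu}-\mathcal P_{XX}\phi^\mu\phi^\nu$. Hence $z_\theta\equiv z_t$ and $z_r-z_t=2X\mathcal P_{XX}$. The relative shift of the real part vanishes as $\ell\to\infty$, while

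$$
\frac{\Delta\,\mathrm{Im}\,\hat\omega}{\mathrm{Im}\,\hat\omega}\to\Big[XK_{XX}+\frac{8q}{243}\,XG_{3XX}\Big]_{X_0}. \tag{25}
$$

**The coupling $\tau_3$.** Equation (25) vanishes for $G_3=\tau_3X$, so this case needs the next order in $1/L$. Here $\mathcal P=\alpha\tau_3\bar{\mathcal G}X$, one of the operators whose effect on the quadrupolar scalar-led mode was computed in Ref. [11].

Rescaling $\varphi$ by $1+\tfrac12\alpha\tau_3\bar{\mathcal G}$ turns Eq. (21) into

$$
\bar\Box\varphi=\tfrac12\alpha\tau_3(\bar\Box\bar{\mathcal G})\,\varphi,\qquad\bar\Box\bar{\mathcal G}=\frac{288(5r-12)}{r^9}.
$$

The potential changes by $72q\tau_3f(5r-12)/r^9$. Evaluating this at the peak gives

$$
\Delta(\hat\omega^2)\to\frac{8}{2187}\,q\,\tau_3. \tag{26}
$$

Inserting the monomials (3) in Eqs. (24) and (25) completes the list:

| reduced coupling | $w$ | quantity | limit as $\ell\to\infty$ |
|---|---|---|---|
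| $\tau_3$ | $4$ | $\Delta(\hat\omega^2)$ | $\frac8{2187}\,q\,\Delta\tau_3$ |
| $a_k,\ k\ge2$ | $3k-1$ | $\Delta\,\mathrm{Im}\,\hat\omega/\mathrm{Im}\,\hat\omega$ | $k(k-1)X_0^{k-1}\Delta a_k$ |
| $b_k,\ k\ge2$ | $3k+1$ | $\Delta\,\mathrm{Im}\,\hat\omega/\mathrm{Im}\,\hat\omega$ | $\frac{8}{243}\,q\,k(k-1)X_0^{k-1}\Delta b_k$ |
| $c_k,\ k\ge2$ | $3k$ | $\Delta\,\mathrm{Re}\,\hat\omega/\mathrm{Re}\,\hat\omega$ | $\frac29\,k(k-1)X_0^{k-1}\Delta c_k$ |
| $d_k,\ k\ge1$ | $3k+2$ | $\Delta\,\mathrm{Re}\,\hat\omega/\mathrm{Re}\,\hat\omega$ | $\frac{52}{6561}\,q\,k^2X_0^{k-1}\Delta d_k$ |

Every entry is nonzero and of order $q^{w-2}$. The only couplings that share a weight are $d_k$ and $a_{k+1}$, and their effects cannot cancel. If $\Delta d_k\neq0$, the real part changes at order $\ell$, where $a_{k+1}$ does not contribute. If $\Delta d_k=0$, the imaginary part detects $\Delta a_{k+1}$.

**Result 4.** *Let two theories have the same $\alpha\neq0$, and let their reduced couplings first differ at weight $w$. Then the fundamental scalar-led frequencies of their nonrotating black holes first differ at exactly order $q^{w-2}$, for all sufficiently large $\ell$. Consequently, two theories with the same $\alpha\neq0$ have the same ringdown spectrum to all orders in $q$ if and only if their reduced couplings coincide.*

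By Result 3, these frequencies are present in the gravitational wave signal. In particular, Eqs. (20) and (26) show that $\tau_3$ changes the strain at order $B_{\mathbf n}q^3$. The change is proportional to $u\,\mathrm{e}^{-\mathrm{i}\hat\omega^{(0)}u}$, so it cannot be absorbed into the amplitudes. The orders stated below Eq. (15) are therefore optimal.

### C. Sources of the gravitational-led shifts

The Gauss-Bonnet model also fails at order $q^4$ when no scalar-led mode is excited. To show this, we compute the coefficient $\varpi_{\mathbf n}$ in Eq. (15) for axial modes at large $\ell$. Only $\alpha$ and $\tau_3$ are needed. Static black holes with these two couplings were studied in Refs. [23,24].

Take $ds^2=-N^2W\,dt^2+dr^2/W+r^2d\Omega^2$, with $W=1-2\mathfrak m(r)/r$, and let $v=\phi'$. Up to total derivatives, the action reduces to $\tfrac14\int dt\,dr\,\mathcal L_{\rm red}$, where

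$$
\mathcal L_{\rm red}=4N\mathfrak m'-\tfrac12Nr^2Wv^2+2qv(1-W)\frac{(N^2W)'}N+\frac{\tau_3}3W^{3/2}v^3\big(Nr^2W^{1/2}\big)'. \tag{27}
$$

The scalar equation states that $\partial\mathcal L_{\rm red}/\partial v$ is constant. The constant is fixed on the horizon, where the $\tau_3$ term vanishes. At leading order in $q$, with $v=\phi_{\rm h}'$ on the right-hand sides, the changes due to $\tau_3$ obey

$$
\begin{aligned}
\Delta v&=\tau_3\,v^2\,\frac{2r-3}{r^2},\\
\Delta N'&=\frac r2\,v\,\Delta v+\frac{2q}{r^2}\Delta v'-\frac{\tau_3}2fv^2\Big(v-\frac r2v'\Big),\\
4\Delta\mathfrak m'&=-q\,\Delta v-\frac{\tau_3}3(2r-3)fv^3+\Big(\frac{8qf}r\Delta v+\frac{\tau_3}3r^2f^2v^3\Big)'.
\end{aligned}
$$

The right-hand sides are polynomials in $1/r$. Integrating inward from infinity at fixed ADM mass gives

$$
\begin{aligned}
\Delta N&=q^3\tau_3\Big(\frac{20}{7r^7}+\frac{33}{4r^8}+\frac{64}{3r^9}+\frac4{5r^{10}}-\frac{192}{11r^{11}}-\frac{72}{r^{12}}\Big),\\
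\Delta\mathfrak m&=q^3\tau_3\Big(\frac4{r^6}+\frac{24}{7r^7}+\frac{27}{4r^8}-\frac{152}{3r^9}-\frac{108}{5r^{10}}-\frac{480}{11r^{11}}+\frac{168}{r^{12}}\Big).
\end{aligned} \tag{28}
$$

Thermodynamics provides an independent check. According to Eq. (28), the surface gravity changes by

$$
\frac{\Delta\kappa}\kappa=\big[\Delta N-\Delta\mathfrak m-2\Delta\mathfrak m'\big]_{r=2}=-\frac{2903}{197120}\,q^3\tau_3.
$$

On the other hand, the entropy change at fixed mass follows from the new term in the action evaluated on the uncorrected solution [25]. It equals $2\pi\mathcal I$, where

$$
\mathcal I=\frac{\tau_3}3\int_2^\infty(2r-3)fv^3\,dr=-\frac{2903}{295680}\,q^3\tau_3.
$$

This entropy change scales as $M^{-6}$ at fixed couplings. The first law then gives $\Delta\kappa/\kappa=3\mathcal I/2$, in agreement.

Axial perturbations decouple from the scalar. The odd-parity equation of Ref. [26], specialized to this theory, has the large-$\ell$ potential

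$$
V=L^2\,\frac{N^2W}{r^2}\;\frac{1-qWv\,[\ln(N^2W)]'}{1-2qWv/r},
$$

in which $\tau_3$ enters only through the background. At order $q^4$, the last factor changes by $qf\,\Delta v\,(2/r-f'/f)$, which vanishes at $r=3$. The height of the peak therefore changes only through $N^2W$. Restoring $M$, we find

$$
\frac{\Delta\,\mathrm{Re}\,\omega}{\mathrm{Re}\,\omega}\to\Big[\Delta N-\frac{\Delta\mathfrak m}M\Big]_{r=3M}=-\frac{243631}{136403190}\,\frac{q^3\tau_3}{M^2}\simeq-1.79\times10^{-3}\,\frac{q^3\tau_3}{M^2}. \tag{29}
$$

This is nonzero and of order $q^4$.

## V. Discussion and Conclusions

We have determined which couplings of shift-symmetric Horndeski gravity a vacuum black hole ringdown depends on, to all orders in the scalar charge. At fixed $\alpha\neq0$ there is exactly one degeneracy, the constant disformal transformation (6). Every reduced coupling of weight $w$ shifts the contaminating frequencies at order $q^{w-2}$. It cannot affect the contamination coefficient before order $q^{w-1}$, or the gravitational-led frequencies before order $q^w$.

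Compared with Ref. [9], the pure Gauss-Bonnet model remains valid for one more order in $q$, whether or not the scalar amplitude is suppressed. The first correction to it comes from $\tau_3$, which does not appear in the metric equations of that work. The coupling $\tau_4$, which does appear there, reaches the waveform one order later than $\tau_3$. This is compatible with the dependence on $\tau_4$ found at finite coupling in Ref. [10], because varying $\tau_4$ at fixed $a_2$ and $\tau_5$ changes the reduced couplings (8).

Equation (15) also shows that $\tau_3$ shifts the scalar-led frequencies at the same order as the Gauss-Bonnet term does. In principle, the gravitational-led shifts measure $\alpha^2$, and the contaminating frequencies then measure $\alpha\tau_3$. For nonrotating black holes, Eq. (18) converts a scalar wave amplitude into the contaminating strain sought in Ref. [4].

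Our results have the following limitations.

- Apart from Result 1, they concern formal expansions in $q$ about nondegenerate modes, with a single new scale and with no operators outside the Horndeski class.
- Results 1 and 2 hold for any subextremal spin, but we established optimality using nonrotating black holes at large $\ell$. This suffices for the classification. Accurate coefficients for the quadrupolar modes of a spinning remnant require a separate calculation.
- Among the bounds (14), we have shown that the one on $\hat\omega$ is attained by every reduced coupling and that the one on $\omega$ is attained by $\tau_3$. We have not shown that the others are attained.
- The amplitudes $B_{\mathbf n}$ are set by the merger and are not predicted here.

Finally, the transformation (6) changes how matter couples to the metric. Systems that contain matter, such as neutron stars, could therefore break the one degeneracy that black hole ringdowns leave.
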